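# The sharp range of validity of the Ewens sampling formula in the Wright–Fisher model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Ross showed that the allelic partition of an $n$-sample from a stationary Wright–Fisher population of size $N$ is close in total variation to the Ewens sampling formula when $n\ll N^{1/6}(\log N)^{-1/2}$. They asked for the sharp threshold. We show that it is $n=o(N)$: for $n\le N$ the distance is at most $2\theta n/N$, and the order $n/N$ is exact. We also find the first-order correction to the Ewens formula and the limiting distance when $n/N\to\rho\in(0,1]$. In their Dirichlet process approximation theorem, which allows parent-dependent mutation, we replace the error term $N^{-1/2}(\log N)^{3/2}$ by the optimal $N^{-1}$.

## 1. Introduction

We write $\|m\|$ for the variation norm of a signed measure, so that $d_{TV}(m,m')=\frac12\|m-m'\|$. Rising and falling factorials are $x^{(k)}$ and $(x)_k$.

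In the Wright–Fisher model, each of $N$ children independently chooses a uniform parent in the previous generation. In the infinite-alleles version, each child independently receives a new type with probability
$$u=\theta/(2N)\in(0,1),$$
and otherwise inherits its parent's type. Sample $n$ individuals at stationarity and partition $[n]=\{1,\dots,n\}$ by type. Let $\mu_n$ be the law of this partition when sampling without replacement ($n\le N$), and $\nu_n$ its law when sampling with replacement.

For a partition $\sigma$, let $K$ be its number of blocks and $c_r$ its number of blocks of size $r$. The Ewens sampling formula is
$$P_n(\sigma)=P_n^\theta(\sigma)=\frac{\theta^K}{\theta^{(n)}}\prod_{B\in\sigma}(|B|-1)!.$$

We also consider general mutation. Types lie in a compact metric space $E$. A child of a type-$x$ parent mutates with probability $p(x)$, to a type with law $\kappa_x$. Let $W$ be a stationary empirical measure of types. Let $Z\sim\mathrm{DP}(\theta,\alpha)$ be the Dirichlet process, with Poisson–Dirichlet$(\theta)$ masses and i.i.d. labels of law $\alpha$. Put
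$$A_1=4N\sup_x\Big|p(x)-\frac{\theta}{2N}\Big|+\theta\sup_x\|\kappa_x-\alpha\|.$$

Gan and Ross [10] use two classes of test functions.

- $\mathcal H_1$ consists of the functions $H(m)=h(\langle\phi_1,m\rangle,\dots,\langle\phi_k,m\rangle)$, where $\phi_i\in C(E)$ and $h$ has two bounded derivatives, the second Lipschitz. Let $|h|_1=\max_i\|\partial_ih\|_\infty$, and let $|h|_{2,1}$ be the largest $\ell^1$-Lipschitz constant of the $\partial_{ij}h$. With $\Phi=\sum_i\|\phi_i\|_\infty$, put $L_1=|h|_1\Phi$ and $L_3=|h|_{2,1}\Phi^3$.
- $\mathcal H_2$ consists of the functions $H(m)=\langle\phi,m^{\otimes n}\rangle$ with $\phi\in C(E^n)$.

### Previous results

For fixed $H\in\mathcal H_1\cup\mathcal H_2$, diffuse $\alpha$ and bounded $N\|p\|_\infty$, Gan and Ross [10, Theorems 1.6 and 1.10] proved
$$|\mathbb EH(W)-\mathbb EH(Z)|=O\big(A_1+N^{-1/2}(\log N)^{3/2}\big).$$
Their Corollary 1.9 gives
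$$d_{TV}(\nu_n,P_n)=O_\theta\big(n^3N^{-1/2}(\log N)^{3/2}\big).$$
They posed the sharp threshold for convergence of this distance to zero as an open problem. I know of no later solution. The closest results are these.

- Gan [8] improved the constants in the Stein factors of [10] for $\mathcal H_2$. For a different model, the inclusion process, he obtained a sampling bound that is small for $n\ll N^{1/3}$.
- Melfi and Viswanath [13] showed that for $n=N^{1/3-\varepsilon}$ the genealogy has, with high probability, at most one binary merger per generation. For $n=N^{1/2-\varepsilon}$ they excluded triple mergers.
- Fisher [7], Wakeley and Takahashi [15], and Melfi and Viswanath [14] studied the frequency spectrum of a single mutation. They found an excess of singletons when $n$ is comparable to $N$. This suggests the threshold but does not control the law of the partition. Lessard [12] gave exact recursions and numerical comparisons.
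- For $d<\infty$ types and parent-independent mutation probabilities $\beta_i/(2N)$, Gan, Röllin and Ross [9] obtained the rate $N^{-1/2}$. Braverman and Gan [2] obtained $C(\beta,d)(N^{-1}+N^{2-\beta_d/2})$ for test functions with four bounded derivatives. Ethier and Norman [6] obtained $N^{-1}$ for $d=2$ with six derivatives.

### New results

**Theorem 1 (sharp rate and threshold).** For all $1\le n\le N$ and $0<\theta<2N$,
$$d_{TV}(\mu_n,P_n)\le\frac{3\theta n}{2N},\qquad d_{TV}(\nu_n,P_n)\le\frac{2\theta n}{N}.$$
For each $\theta$ there is $\epsilon_\theta>0$ such that
$$d_{TV}(\mu_n,P_n)\ge\epsilon_\theta\frac nN\quad(2\le n\le N),\qquad d_{TV}(\nu_n,P_n)\ge\epsilon_\theta\min\Big(1,\frac nN\Big)\quad(n\ge2).$$
Thus, for fixed $\theta$ and $N\to\infty$, either distance tends to zero if and only if $n=o(N)$.

**Theorem 2 (general mutation).** Let $\theta>0$ and $\theta_*=\max(1,2\theta)$, and let $\alpha$ be any probability measure on $E$. For all $n,N\ge1$,
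$$d_{TV}(\mathbb EW^{\otimes n},\mathbb EZ^{\otimes n})\le\frac{\theta_*n}{N}+A_1\sum_{j=0}^{n-1}\frac1{\theta+j}.\tag{1.1}$$
Hence for $H\in\mathcal H_2$, the error $|\mathbb EH(W)-\mathbb EH(Z)|$ is at most $2\|\phi\|_\infty$ times the right side. For $H\in\mathcal H_1$,
$$|\mathbb EH(W)-\mathbb EH(Z)|\le(8L_1+28L_3)\Big(\frac{\theta_*}N+\frac{A_1}\theta\Big).\tag{1.2}$$

The order $1/N$ is optimal (Section 6). Taking $E$ finite gives Dirichlet approximation at rate $1/N$ for every parameter vector, with explicit constants and one derivative fewer than in [2].

**Theorem 3 (first-order correction).** With expectations under $P_n$, define
$$h_{n,a}=a(n+\theta-1)(c_1-\mathbb Ec_1)+(7\theta-2)(K-\mathbb EK).$$
There is a constant $C_\theta$ such that, for all $1\le n\le N$,
$$\Big\|\mu_n-\Big(1+\frac{h_{n,1}}{12N}\Big)P_n\Big\|+\Big\|\nu_n-\Big(1+\frac{h_{n,-5}}{12N}\Big)P_n\Big\|\le C_\theta\frac{n^2}{N^2}.$$
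Let $M_\theta=\frac12\mathbb E|\mathrm{Po}(\theta)-\theta|$. If $n\to\infty$ and $n/N\to0$, then
$$d_{TV}(\mu_n,P_n)\sim\frac{M_\theta}{12}\,\frac nN,\qquad d_{TV}(\nu_n,P_n)\sim\frac{5M_\theta}{12}\,\frac nN.$$

For the last theorem, let $(\zeta_t)_{t\ge0}$ be a Galton–Watson process with $\mathrm{Po}(1)$ offspring and $\zeta_0=1$. Given $\zeta_t$, let $Y_t\sim\mathrm{Po}(\rho\zeta_t)$. For $j\ge1$ put
$$\lambda_j=\frac\theta2\sum_{t\ge0}\mathbb P(Y_t=j),\qquad\text{and let}\qquad\Pi=\bigotimes_{j\ge1}\mathrm{Po}(\theta/j).$$

**Theorem 4 (the transition).** Fix $\theta$ and let $N\to\infty$. If $n/N\to\rho\in(0,1]$, then the $\lambda_j$ are finite and
$$d_{TV}(\nu_n,P_n)\longrightarrow d_{TV}\Big(\bigotimes_{j\ge1}\mathrm{Po}(\lambda_j),\Pi\Big)\in(0,1).$$
The same holds for $\mu_n$, with $\lambda_1$ replaced by $\lambda_1+\rho\theta/2$. If $n/N\to\infty$, then $d_{TV}(\nu_n,P_n)\to1$.

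The proofs do not use the exchangeable-pair theorem of [10]. We compute exactly what one generation does to an Ewens population, and find that it changes the law of a $k$-sample by only $O(k^2/N^2)$. A $k$-sample loses on the order of $k^2/N$ ancestral lines per generation. Each of the $n$ lines therefore costs $O(1/N)$.

## 2. Preliminaries

### Ewens partitions

The laws $P_n$ are consistent under restriction. Under $P_n$, the variable $K$ is a sum of independent Bernoulli variables with means $\theta/(\theta+j)$, $0\le j<n$. The expected number of ordered $l$-tuples of distinct blocks with sizes $r_1,\dots,r_l$ is
$$\frac{(n)_r}{(n+\theta-1)_r}\prod_{i=1}^l\frac\theta{r_i},\qquad r=\sum_ir_i\le n.\tag{2.1}$$
This is Watterson's formula. See [1] for these facts.

By (2.1), the joint moments of $c=(c_1,c_2,\dots)$ converge to those of $\Pi$, and $c$ converges in law to $\Pi$. Also
$$\mathbb Ec_r\le\max(1,\theta).\tag{2.2}$$
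This is immediate for $\theta\ge1$. For $\theta<1$, the ratio in (2.1) is at most $r!/\theta^{(r)}\le r/\theta$.

For an exchangeable signed measure $m$ on partitions of $[n-r]$, let $r\oplus m$ be the measure obtained by adjoining a block of size $r$ at uniformly random positions in $[n]$. Put $0\oplus m=m$. Summing over the possible adjoined blocks gives, for any function $f$ of the counts,
$$r\oplus(fP_{n-r})=\frac{r\,(n+\theta-1)_r}{\theta\,(n)_r}\,c_r\,f(c-\mathbf 1_r)\,P_n,\tag{2.3}$$
where $\mathbf 1_r$ is the $r$th unit vector.

### A comparison lemma

Let $T$ be the operator of one generation, acting on exchangeable signed measures $m$ on partitions of $[N]$. Write $m_k$ for the restriction of $m$ to $[k]$, with $m_0$ the total mass. The stationary law is $\mu=\mu_N$. It is unique, because all children mutate with positive probability.

Let $X_k$ be the number of distinct parents of the non-mutants among children $1,\dots,k$. Condition on these children's parents and mutation indicators. By exchangeability, their partition is then obtained from $m_{X_k}$ through a Markov kernel. Hence
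$$\|(Tm)_k\|\le\mathbb E\|m_{X_k}\|.\tag{2.4}$$

**Lemma 5.** Let $m$ be an exchangeable signed measure of total mass one, and let $n\le N$. Suppose that $V(0)=0$ and
$$\|(Tm-m)_k\|\le V(k)-\mathbb EV(X_k)\qquad(1\le k\le n).$$
Then $\|m_n-\mu_n\|\le V(n)$.

*Proof.* Put $U(k)=\|m_k-\mu_k\|-V(k)$, so $U(0)=0$. Since $m-\mu=(m-Tm)+T(m-\mu)$, (2.4) gives $U(k)\le\mathbb EU(X_k)$. If $U(j)\le0$ for all $j<k$, then $U(k)\le\mathbb P(X_k=k)U(k)$. As $\mathbb P(X_k=k)<1$, it follows that $U(k)\le0$. ∎

Put $D_k=k-\mathbb EX_k$. For $1\le k\le N$,
$$D_k\ge ku+(1-u)^2\frac{k(k-1)}{3N}\ge\frac{k(k-1+\theta)}{4N}.\tag{2.5}$$
Indeed, with $v=(1-u)/N$, Bonferroni's inequality gives
$$\frac{\mathbb EX_k}N=1-(1-v)^k\le kv-\binom k2v^2+\binom k3v^3\le kv-\frac23\binom k2v^2.$$
This is the first inequality. For the second, replace $3N$ by $4N$ and use $(1-u)^2\ge1-2u$ and $k-1\le N$.

The parents chosen by children $1,\dots,n$ form a sample with replacement. So $\mu_n$ is obtained from $\nu_n$ by detaching each element into a singleton, independently with probability $u$. In particular,
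$$d_{TV}(\mu_n,\nu_n)\le nu.\tag{2.6}$$

## 3. One generation from an Ewens population

In this section $\vartheta>0$ and $b\ge0$ are arbitrary, and $u\in[0,1)$ is defined by
$$\frac u{1-u}=\frac{\vartheta b}N.$$
Suppose the $N$ parents have partition law $P_N^\vartheta$ and the mutation probability is $u$. Let $Q_n=Q_n^{N,\vartheta,b}$ be the law of the partition of $n$ children; any $n\ge1$ is allowed. Let $I_n$ be the point mass at the partition into singletons.

Put $\beta=b-\frac12$, and let $B_{2i}$ be the Bernoulli numbers. Define
$$g_r(w)=1+\beta w\mathbf 1_{\{r=1\}}+(-1)^{r-1}\sum_{i\ge1}\binom{2i-1}{r-1}\frac{B_{2i}}{(2i)!}w^{2i},\qquad\gamma_j=[w^j]\prod_{r\ge1}g_r(w)^{c_r}.$$
Since $g_r(w)-1=O(w^r)$, each $\gamma_j$ is a polynomial in $\beta,c_1,\dots,c_j$. For example,
$$\gamma_1=\beta c_1,\qquad\gamma_2=\beta^2\binom{c_1}2+\frac{c_1-c_2}{12}.\tag{3.1}$$
Finally, set
$$s=\frac{n-1+\vartheta}N,\qquad\chi=\frac{\vartheta n}{n-1+\vartheta}\le\max(1,\vartheta),\qquad\psi(w)=|\beta|w-\log\cos\frac w2.$$

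**Proposition 6.** We have the exact formula
$$Q_n=u^nI_n+L(1+R)P_n^\vartheta,\qquad R=\sum_{j=1}^{n-1}\varphi_j\gamma_j,\tag{3.2}$$
where $L$ and $\varphi_j$ do not depend on the partition and satisfy
$$0<L\le\Big(1+\frac\vartheta N\Big)^{n-1},\qquad\frac{(n+\vartheta-1)_j}{(N+\vartheta)^j}\le\varphi_j\le\frac{(n+\vartheta-1)_j}{N^j}.\tag{3.3}$$
With expectation under $P_n^\vartheta$,
$$\varphi_j\,\mathbb E|\gamma_j|\le s^j\,[w^j]e^{\chi\psi(w)}\qquad(1\le j<n).\tag{3.4}$$
Moreover,
$$d_{TV}(Q_n,P_n^\vartheta)\le u^n+e^{\chi\psi(s)}-1\qquad\text{if }s<\pi.\tag{3.5}$$

*Proof.* **Step 1: a generating function.** Define
$$a_i=\frac{\vartheta^{(i)}}{i!},\qquad\ell_r(z)=\sum_{m\ge1}\frac{m^{r-1}}{(r-1)!}z^m,\qquad\Lambda(f)=[z^N](1-z)^{-\vartheta}f(z).$$
Let $\sigma$ have block sizes $n_1,\dots,n_K$. Without mutation, its conditional probability given the parents is $\sum\prod_i(m_i/N)^{n_i}$. The sum runs over ordered $K$-tuples of distinct parental blocks, with sizes $m_1,\dots,m_K$. By (2.1), and because $(N)_m/(N+\vartheta-1)_m=a_{N-m}/a_N$, its expectation is
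$$\frac{\vartheta^K\prod_i(n_i-1)!}{N^na_N}\,\Lambda\Big(\prod_i\ell_{n_i}\Big).$$

With mutation, we sum over the set of mutants, which is a subset of the singletons of $\sigma$. Making a singleton a mutant replaces its factor $(1-u)\vartheta\ell_1/N$ by $u=(1-u)\vartheta b/N$. Therefore
$$Q_n(\sigma)=\frac{(1-u)^n\vartheta^{(n)}}{N^na_N}\,\Lambda(F_\sigma)\,P_n^\vartheta(\sigma),\qquad F_\sigma=(b+\ell_1)^{c_1}\prod_{r\ge2}\ell_r^{c_r}.\tag{3.6}$$

**Step 2: linearizing the product.** Put $y=\ell_1=z/(1-z)$. We have $z\,dy/dz=y+y^2$ and $r\ell_{r+1}=z\ell_r'$. So $\ell_r$ is a monic polynomial of degree $r$ in $y$ with zero constant term. Hence $F_\sigma-F_\sigma(0)$ is a linear combination of $\ell_1,\dots,\ell_n$.

We find the coefficients by the classical device of comparing principal parts. Substituting $z=e^{-w}$ gives
$$\ell_1=\frac1w-\frac12+\sum_{i\ge1}\frac{B_{2i}}{(2i)!}w^{2i-1},\qquad\ell_r=\frac{(-\partial_w)^{r-1}}{(r-1)!}\ell_1.$$
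Thus the principal part of $\ell_r$ at $w=0$ is $w^{-r}$, and $F_\sigma=w^{-n}\prod_rg_r(w)^{c_r}$. It follows that
$$F_\sigma=b^n\mathbf 1_{\{c_1=n\}}+\ell_n+\sum_{j=1}^{n-1}\gamma_j\ell_{n-j}.$$
Write $\Lambda_r=\Lambda(\ell_r)>0$ and note that $\Lambda(1)=a_N$. Substitution in (3.6) gives (3.2), with
$$\varphi_j=\frac{\Lambda_{n-j}}{\Lambda_n},\qquad L=\frac{(1-u)^n\vartheta^{(n)}\Lambda_n}{N^na_N}.$$

**Step 3: proof of (3.3).** Let $S_r=\sum_{m=1}^Nm^ra_{N-m}=r!\,\Lambda_{r+1}$. The identity $ia_i=\vartheta\sum_{l<i}a_l$ gives, for $r\ge1$,
$$NS_{r-1}-S_r=\vartheta\sum_{k=1}^Na_{N-k}\sum_{m=1}^{k-1}m^{r-1}.$$
The inner sum lies between $k^r/r-k^{r-1}$ and $k^r/r$. Rearranging,
$$\frac{r+\vartheta}{N+\vartheta}\le\frac{rS_{r-1}}{S_r}=\frac{\Lambda_r}{\Lambda_{r+1}}\le\frac{r+\vartheta}N.$$
Multiplying over $r=n-j,\dots,n-1$ gives the bounds on $\varphi_j$. The bound on $L$ follows from the case $j=n-1$ and $\Lambda_1=Na_N/\vartheta$.

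**Step 4: proof of (3.4).** Write $g_r=1+\sum_{i\ge r}g_{r,i}w^i$. We have
$$\sum_{r=1}^{2i}\frac1r\binom{2i-1}{r-1}=\frac{2^{2i}-1}{2i}.$$
The Taylor series of $\log\cos$ therefore gives
$$\sum_{r\ge1}\sum_{i\ge r}\frac{|g_{r,i}|}rw^i=|\beta|w+\sum_{i\ge1}\frac{(2^{2i}-1)|B_{2i}|}{2i\,(2i)!}w^{2i}=\psi(w).\tag{3.7}$$

Expand $\gamma_j$ according to the $l$ blocks that contribute a nonconstant term. By (2.1),
$$\mathbb E|\gamma_j|\le\sum_{l\ge1}\frac1{l!}\sum_{\substack{i_1+\dots+i_l=j\\1\le r_h\le i_h}}\frac{(n)_r}{(n+\vartheta-1)_r}\prod_{h=1}^l\frac{\vartheta|g_{r_h,i_h}|}{r_h},\qquad r=\sum_hr_h.$$
Here $l\le r\le j<n$, so (3.3) gives
$$\varphi_j\frac{(n)_r}{(n+\vartheta-1)_r}\le\frac{(n)_r\,(n+\vartheta-1-r)_{j-r}}{N^j}\le\Big(\frac nN\Big)^ls^{j-l}.$$
In the last step, the first $l$ factors of the numerator are at most $n$ and the others are at most $n-1+\vartheta$. Since $\chi=\vartheta n/(Ns)$, summing and using (3.7) yields (3.4).

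**Step 5: proof of (3.5).** If $L\le1$, then $Q_n-P_n^\vartheta\le u^nI_n+|R|P_n^\vartheta$.

Suppose $L>1$. All children mutate with probability $u^n$, so $Q_n\ge u^nI_n$ and hence $1+R\ge0$. Thus $P_n^\vartheta-Q_n\le|R|P_n^\vartheta$.

In both cases $d_{TV}(Q_n,P_n^\vartheta)\le u^n+\mathbb E|R|$. Now sum (3.4) over $j$. ∎

The series $e^{\chi\psi(w)}$ has nonnegative coefficients and converges at $w=3$. So (3.4) also gives
$$\varphi_j\,\mathbb E|\gamma_j|\le C(s/3)^j,\tag{3.8}$$
where $C$ stays bounded when $\vartheta$ and $b$ do.

## 4. The upper bounds in Theorem 1

By (2.6), it suffices to treat $\mu_n$. We may assume $\theta n\le\frac23N$, since otherwise the bound is trivial.

We apply Lemma 5 with $m=P_N$ and $V(k)=3\theta k/N$. Here $(Tm)_k=Q_k$, with $\vartheta=\theta$ and $b=1/(2(1-u))$. We must show that
$$d_{TV}(Q_k,P_k)\le\frac{3\theta}{2N}D_k\qquad(1\le k\le n).\tag{4.1}$$

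For $k=1$ the left side is zero. For $k\ge2$ we have
$$u\le\frac16,\qquad0\le\beta=\frac u{2(1-u)}\le\frac\theta{3N},\qquad s=\frac{k-1+\theta}N\le\frac{k\max(1,\theta)}N\le1.$$
For $s\le1$ we have $-\log\cos(s/2)\le-s^2\log\cos(1/2)\le s^2/7$. Therefore
$$\chi\psi(s)\le\frac{\theta k}{N^2}\Big(\frac{10}{21}\theta+\frac{k-1}7\Big)\le\frac23\cdot\frac{10}{21}<\frac13.$$
Now use $e^x-1\le\frac65x$ on $[0,\frac13]$ and $u^k\le\theta^2k/(8N^2)$. Then (3.5) gives
$$d_{TV}(Q_k,P_k)\le\frac{\theta k}{N^2}\Big(\frac{39}{56}\theta+\frac6{35}(k-1)\Big).$$
On the other hand, the first inequality in (2.5) gives
$$\frac{3\theta}{2N}D_k\ge\frac{\theta k}{N^2}\Big(\frac34\theta+\frac{25}{72}(k-1)\Big).$$
This proves (4.1). ∎

## 5. Proof of Theorem 2

### The sampling bound

Inequality (1.1) is trivial if $n>N$ or $\theta\ge2N$, so assume otherwise.

Let $\bar T$ be the one-generation operator on measures on $E^N$ for $p\equiv u$ and $\kappa_x\equiv\alpha$. Label the blocks of a $\mu$-distributed partition with i.i.d. types of law $\alpha$. The resulting law $\bar\mu$ is $\bar T$-invariant. Inequality (2.4) and Lemma 5 hold for $\bar T$ and $\bar\mu$, with the same proofs.

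Let $m$ be the law of the $N$ types making up $W$, listed in uniformly random order. Given a parent of type $x$, the laws of a child's type in the two models differ in norm by
$$\|(p(x)-u)(\kappa_x-\delta_x)+u(\kappa_x-\alpha)\|\le\frac{A_1}{2N}.$$
Since $m$ is invariant for the general model, $\|(\bar Tm-m)_k\|\le kA_1/(2N)$.

Take $V(k)=2A_1\sum_{j=0}^{k-1}(\theta+j)^{-1}$. By (2.5),
$$V(k)-\mathbb EV(X_k)\ge\frac{2A_1D_k}{\theta+k-1}\ge\frac{kA_1}{2N}.$$
Thus $\|m_n-\bar\mu_n\|\le V(n)$.

A sample of size $n$ with replacement is obtained from one without replacement by a Markov kernel. So $\mathbb EW^{\otimes n}$ is within $V(n)$ in norm of the $\alpha$-labelled version of $\nu_n$. The labelled version of $P_n$ is $\mathbb EZ^{\otimes n}$, and labelling does not increase total variation. The upper bound in Theorem 1 now gives (1.1).

### Smooth test functions

Bound (1.2) follows from (1.1) and the next lemma. Its proof uses Richardson extrapolation of Bernstein polynomials, an idea going back to Butzer [3].

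**Lemma 7.** Let $W,Z$ be any random probability measures such that $d_{TV}(\mathbb EW^{\otimes n},\mathbb EZ^{\otimes n})\le\tau n$ for all $n$. Then, for $H\in\mathcal H_1$,
$$|\mathbb EH(W)-\mathbb EH(Z)|\le(8L_1+28L_3)\tau.$$

*Proof.* For $x\in E^n$, put $y_i=(\phi_1(x_i),\dots,\phi_k(x_i))$ and let $\bar y$ be the mean of the $y_i$. Let $\bar y+\Delta$ be their mean over a uniformly random $m$-subset of $[n]$. Define $H_{m,n}(x)=\mathbb Eh(\bar y+\Delta)$. The number
$$\varepsilon_m=\langle H_{m,n},\ \mathbb EW^{\otimes n}-\mathbb EZ^{\otimes n}\rangle$$
does not depend on $n\ge m$. By the law of large numbers, $\varepsilon_m\to\mathbb EH(W)-\mathbb EH(Z)$.

The vector $\Delta$ has mean zero and covariance $(\frac1m-\frac1n)\Sigma$, where $\Sigma=\frac1{n-1}\sum_i(y_i-\bar y)(y_i-\bar y)^{\mathsf T}$. By Hoeffding [11, Theorem 4], a continuous convex function of a sample sum has no larger expectation without replacement than with replacement. Hence
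$$\mathbb E\Delta_i^4\le\frac{4m+3m(m-1)}{m^4}\|\phi_i\|_\infty^4\le\frac{4\|\phi_i\|_\infty^4}{m^2}.$$
Minkowski's inequality gives $\mathbb E\|\Delta\|_1^3\le(2/m)^{3/2}\Phi^3$. By Taylor's theorem,
$$\Big|H_{m,n}-h(\bar y)-\frac12\Big(\frac1m-\frac1n\Big)\operatorname{tr}\big(\nabla^2h(\bar y)\Sigma\big)\Big|\le\frac{2^{3/2}}6L_3m^{-3/2}.$$

In the following combination, the terms of order zero and two cancel:
$$\|2H_{4m,4m}-3H_{2m,4m}+H_{m,4m}\|_\infty\le\frac{3+2^{3/2}}6L_3m^{-3/2}\le L_3m^{-3/2}.$$
So $f_m=2\varepsilon_{2m}-\varepsilon_m$ satisfies $|f_{2m}-f_m|\le8L_3\tau m^{-1/2}$. Also $\|2H_{2,2}-H_{1,2}-h(0)\|_\infty\le2L_1$, which gives $|f_1|\le8L_1\tau$.

Finally, $f_m\to\mathbb EH(W)-\mathbb EH(Z)$. Sum the increments over $m=1,2,4,\dots$ and use $8/(1-2^{-1/2})<28$. ∎

## 6. The first-order correction and the lower bounds

### Proof of Theorem 3

Fix $\theta$. We may assume that $n\ge2$ and that $N$ is large. Put $x=n/N$. For signed measures, $O(\cdot)$ refers to the norm, with constants depending only on $\theta$. Set
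$$\vartheta=\theta+\frac{\theta(7\theta-2)}{12N},\qquad b=\frac\theta{2\vartheta(1-u)},\qquad\text{so that}\qquad\beta=\frac{2-\theta}{24N}+O(N^{-2}).$$

In Steps 1 and 2, $P_n$ means $P_n^\vartheta$. Write $m\equiv m'$ if $m-m'=aP_n+O(x^3)$ for some real $a$. If $m$ and $m'$ also have equal total mass, this forces $m-m'=O(x^3)$.

Using (2.3), define
$$d_n=n(1\oplus P_{n-1})=\frac{n+\vartheta-1}\vartheta c_1P_n,\qquad e_n=\binom n2(2\oplus P_{n-2})=\frac{(n+\vartheta-1)_2}\vartheta c_2P_n.$$
These measures have norms $n$ and $\binom n2$. Put
$$G_n=\frac{(n-1+\theta/2)d_n-e_n}{N^2}.$$

**Step 1: the one-generation error.** Let $Q_n=Q_n^{N,\vartheta,b}$. We claim that
$$Q_n=P_n+O(x^2),\qquad Q_n\equiv\frac\theta{12}G_n.\tag{6.1}$$
We have $s\le2$ and $s=O(x)$. By (3.8), the terms $j\ge3$ contribute $O(x^3)$ to $RP_n$. By (3.1) and (3.3),
$$\varphi_1\gamma_1P_n=\frac{\theta(2-\theta)}{24N^2}d_n+O(x^3).$$
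For $n\ge3$, they also give
$$u^nI_n+\varphi_2\gamma_2P_n=\frac\theta{12N^2}\big((n+\theta-2)d_n-e_n\big)+O(x^3).$$
For $n=2$ there is no $j=2$ term. In that case the identity $\vartheta d_2-e_2=3\vartheta I_2-(1+\vartheta)P_2$ shows that $u^2I_2$ is congruent to the right side of the last display.

The two right sides add up to $\frac\theta{12}G_n+O(x^3)$. Also $\mathbb E|R|=O(x^2)$ and $L=O(1)$, so taking total masses in (3.2) gives $L=1+O(x^2)$. This proves (6.1).

The same calculation proves (6.1) for $Q_n'=Q_n^{N-1,\vartheta,b}$.

**Step 2: an almost invariant measure.** Let $P^*=1\oplus P_{N-1}$. Its restriction to $[n]$ is $P_n^*=(1-x)P_n+d_n/N$.

Each child is a non-mutant child of the adjoined singleton with probability $v=(1-u)/N$. Conditionally on not being such a child, its odds of mutation are
$$\frac{uN}{(1-u)(N-1)}=\frac{\vartheta b}{N-1}.$$
Using (6.1) for $Q'$, we obtain
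$$\begin{aligned}(TP^*)_n&=\sum_{j=0}^n\binom njv^j(1-v)^{n-j}\,(j\oplus Q'_{n-j})\\&\equiv\frac\theta{12}G_n+v(1-v)^{n-1}d_n+v^2(1-v)^{n-2}e_n\\&\equiv\frac\theta{12}G_n+\frac{d_n}N-G_n.\end{aligned}$$
The last line uses
$$v(1-v)^{n-1}=\frac1N-\frac{n-1+\theta/2}{N^2}+O\Big(\frac{n^2}{N^3}\Big),\qquad v^2(1-v)^{n-2}=\frac1{N^2}+O\Big(\frac n{N^3}\Big).$$

Now let $m=(1-\frac\theta{12})P_N+\frac\theta{12}P^*$, a signed measure of mass one. Then
$$(Tm-m)_n\equiv\Big(1-\frac\theta{12}\Big)\frac\theta{12}G_n+\frac\theta{12}\Big(\frac\theta{12}-1\Big)G_n=0.$$
Hence $(Tm-m)_n=O(n^3/N^3)$ for $2\le n\le N$, and it vanishes for $n=1$.

By (2.5), $k^2-\mathbb EX_k^2\ge kD_k\ge k^3/(8N)$ for $k\ge2$. Lemma 5 with $V(k)=Ck^2/N^2$ and $C$ large now gives
$$\mu_n=P_n^\vartheta+\frac\theta{12N}(d_n-nP_n^\vartheta)+O(x^2).\tag{6.2}$$

**Step 3: returning to $\theta$.** We have $\partial_\vartheta P_n^\vartheta=\vartheta^{-1}(K-\mathbb EK)P_n^\vartheta$. By the Bernoulli representation of $K$, the first two derivatives of $P_n^\vartheta$ have norm $O(\log n)$ for $\vartheta$ near $\theta$. So
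$$P_n^\vartheta=\Big(1+\frac{7\theta-2}{12N}(K-\mathbb EK)\Big)P_n^\theta+O(x^2).$$
For the same reason, replacing $\vartheta$ by $\theta$ in the second term of (6.2) costs $O(x^2)$. At parameter $\theta$,
$$\theta(d_n-nP_n)=(n+\theta-1)(c_1-\mathbb Ec_1)P_n.$$
This proves the expansion of $\mu_n$.

The description preceding (2.6) and the upper bound in Theorem 1 give
$$\mu_n=\nu_n+nu\,(1\oplus\nu_{n-1}-\nu_n)+O(x^2)=\nu_n+\frac\theta{2N}(d_n-nP_n)+O(x^2).$$
Since $\frac1{12}-\frac12=-\frac5{12}$, the expansion of $\nu_n$ follows.

Finally, $\mathbb E|K-\mathbb EK|=O(\sqrt{\log n})$, and $c_1$ converges to $\mathrm{Po}(\theta)$ with all moments. Therefore
$$\mathbb E|h_{n,a}|/n\to2|a|M_\theta,\tag{6.3}$$
which gives the two asymptotic equivalences. ∎

### The lower bounds in Theorem 1

For $a\in\{1,-5\}$ and $n\ge2$, the function $h_{n,a}$ is not constant. For $n\ge3$, this is because $(c_1,K)$ takes the non-collinear values $(0,1)$, $(1,2)$ and $(n,n)$. For $n=2$, its two values differ by $9\theta$ if $a=1$, and by $3\theta+12$ if $a=-5$.

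Together with (6.3), this shows that $\inf_{n\ge2}\mathbb E|h_{n,a}|/n>0$. By Theorem 3, there are $\epsilon,\eta\in(0,1)$, depending only on $\theta$, such that both distances are at least $\epsilon n/N$ for $2\le n\le\eta N$.

Both distances are nondecreasing in $n$, by consistency. This proves the lower bounds when $\eta N\ge2$.

For the finitely many remaining $N$, it suffices that the distances are positive at $n=2$. Conditioning on one generation, the probabilities that two sampled individuals have the same type are
$$\mu_2(K=1)=\frac1{1+N((1-u)^{-2}-1)}<\frac1{1+\theta},\qquad\nu_2(K=1)=\frac1{1+(N-1)(2u-u^2)}>\frac1{1+\theta}.$$
Since $P_2(K=1)=1/(1+\theta)$, the proof of Theorem 1 is complete. ∎

The last formula also shows that $1/N$ is optimal in Theorem 2. The function $H(m)=\langle\phi,m\rangle^2$ lies in both classes. When $A_1=0$, its error is $\operatorname{Var}_\alpha(\phi)\big(\nu_2(K=1)-\frac1{1+\theta}\big)$. This has exact order $1/N$ whenever the variance is positive.

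## 7. Proof of Theorem 4

A *polynomial* will mean a polynomial in finitely many of the $c_j$. Consider a sequence of exchangeable signed measures $m^{(N)}$ on partitions of $[n]$, where $n=n(N)\to\infty$. Call it *regular* if for every $\varepsilon>0$ there is a polynomial $f$ with
$$\limsup_N\|m^{(N)}-fP_n\|\le\varepsilon.$$
Regular sequences form a vector space that is closed under approximation in the seminorm $\limsup_N\|\cdot\|$. By (2.3), adjoining a block of fixed size preserves regularity.

Suppose that a regular sequence consists of probability measures, under which $c$ converges in law to $\Gamma$. Then
$$\Gamma\ll\Pi\qquad\text{and}\qquad\|m^{(N)}-P_n\|\to\|\Gamma-\Pi\|.\tag{7.1}$$
To see this, take $f$ as above. Convergence of moments under $P_n$ and lower semicontinuity of the norm give $\|\Gamma-f\Pi\|\le\varepsilon$. Convergence of moments also gives $\|(f-1)P_n\|\to\|(f-1)\Pi\|$. Now let $\varepsilon\to0$.

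**Step 1: children of an Ewens population are regular.** Suppose that $n/N\to\rho\in(0,1]$, that $N'/N\to1$, and that $b$ converges. Consider $Q_n^{N',\theta,b}$.

In (3.2) we have $u^n\to0$ and $\varphi_j\to\rho^j$, and the coefficients of each polynomial $\gamma_j$ converge. The tails of $R$ are uniformly small in mean, by (3.8). So $(1+R)P_n$ is regular and $\mathbb ER$ converges. As $L$ is bounded and $L(1+\mathbb ER)\to1$, $L$ converges too. Hence $Q_n^{N',\theta,b}$ is regular.

**Step 2: one generation preserves regularity.** Suppose the parental law is regular. We claim that the law of $n\sim\rho N$ children is regular, for mutation probability either $\theta/(2N)$ or $0$.

The passage from parents to children is a linear contraction, and products of falling factorials of the $c_j$ span the polynomials. By (2.3), it therefore suffices to treat the parental law $r_1\oplus\dots\oplus r_l\oplus P_{N-r}$, where the $r_i$ are fixed and $r=\sum_ir_i$.

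Let $J_i$ be the number of non-mutant children of the $i$th adjoined block. The $J_i$ converge jointly to independent $\mathrm{Po}(\rho r_i)$ variables. Given the $J_i$, the children's law is
$$J_1\oplus\dots\oplus J_l\oplus Q^{N-r,\theta,b}_{n-\sum_iJ_i},$$
with $b=1/(2(1-u))$ or $b=0$, by the same computation of odds as in Section 6. For each fixed value of $(J_i)$, this is regular by Step 1. Closure under approximation shows that the mixture is regular.

**Step 3: the stationary law is regular.** By Step 2, $T^tP_N$ is regular for each fixed $t$.

Let $X^{(t)}$ be the Markov chain that starts at $N$ and moves from $k$ to a copy of $X_k$. Put $y_t=\mathbb EX^{(t)}/N$. By (2.5) and Jensen's inequality,
$$y_t-y_{t+1}\ge\frac{y_t^2}4-\frac1{4N}.$$
Since $y_t$ is nonincreasing, summation gives $y_t^2\le4/t+1/N$. Iterating (2.4) and applying Theorem 1,
$$\limsup_N\|T^tP_N-\mu\|\le3\theta\limsup_Ny_t\le\frac{6\theta}{\sqrt t}.\tag{7.2}$$
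So $\mu$ is regular. One more application of Step 2, with or without mutation, shows that $\mu_n$ and $\nu_n$ are regular.

**Step 4: the limit of the counts.** We use Fisher's branching approximation for rare types [7]. Start from $P_N$, run $t$ generations, and sample $n\sim\rho N$ individuals with replacement.

Fix $B$. Consider the initial families of size at most $B$, together with the families founded by mutants in these $t$ generations. The numbers of initial families of sizes $r\le B$ converge to independent $\mathrm{Po}(\theta/r)$ variables. Apply the Poisson limit of the multinomial distribution in each generation. In the limit, $\mathrm{Po}(\theta/2)$ new families arrive per generation, and all these families evolve as independent $\mathrm{Po}(1)$ Galton–Watson processes. A family of final size $k$ has $\mathrm{Po}(\rho k)$ members in the sample, independently of the others.

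Next we show that larger initial families are negligible. Let $S$ be the number of sampled members of an initial family of size $r$. Iterate the inequality $\mathbb Ez^{\mathrm{Bin}(k,p)}\le e^{-kp(1-z)}$ through the sampling step and the $t$ generations. For large $N$ this gives $\mathbb E2^{-S}\le q^r$, where $q=q(t,\rho)<1$. By (2.2), the probability that an initial family of size above $B$ contributes to $c_1,\dots,c_j$ is at most
$$2^j\max(1,\theta)\sum_{r>B}q^r.\tag{7.3}$$
This tends to zero as $B\to\infty$.

By Poisson marking, the sample counts therefore converge to a product $\Gamma_t$ of Poisson laws with means
$$\frac\theta2\sum_{i<t}\mathbb P(Y_i=j)+\eta_{t,j},$$
where $\eta_{t,j}\ge0$ is the contribution of the initial families. With $x_t(z)=1-\mathbb Ez^{Y_t}$ and $0\le z<1$,
$$\sum_{j\ge1}\eta_{t,j}z^j=\sum_{r\ge1}\frac\theta r\Big[(1-x_t(z))^r-(1-x_t(0))^r\Big]=\theta\log\frac{x_t(0)}{x_t(z)}.$$
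Since $x_{t+1}=1-e^{-x_t}$, we have $x_t\to0$ and $1/x_{t+1}-1/x_t\to\frac12$. So $x_t(z)\sim2/t$ for each $z\in[0,1)$, and $\eta_{t,j}\to0$.

By (7.2), the laws $\Gamma_t$ form a Cauchy sequence in norm, and the counts under $\nu_n$ converge in law to its limit. The $\lambda_j$ are therefore finite, and the limit is $\bigotimes_j\mathrm{Po}(\lambda_j)$. For $\mu_n$, the final sampling step also includes mutation. This adds an independent $\mathrm{Po}(\rho\theta/2)$ number of singletons.

Now (7.1) gives the limiting distances. They are less than one by absolute continuity, and positive by Theorem 1.

**Step 5: the case $n/N\to\infty$.** Fix $j$. As in (7.3), a sample with replacement from a $P_N$-population has a block of size at most $j$ with probability at most
$$2^j\max(1,\theta)\sum_{r\ge1}e^{-rn/(2N)}\to0.$$
By the Cauchy–Schwarz inequality, this event also has vanishing mass when the population law is replaced by $|f|P_N$, for any polynomial $f$. Since $\mu$ is regular, its $\nu_n$-probability tends to zero.

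Its $P_n$-probability tends to $1-\exp(-\theta\sum_{r\le j}1/r)$. Letting $j\to\infty$ gives $d_{TV}(\nu_n,P_n)\to1$. ∎

**Remark.** Formula (3.6) is analogous to the exact formulas for riffle shuffles in [4, 5], which helped to suggest this approach. No result from those papers is used.
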